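\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\real}{Re}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\DD{\mathbb D}
\def\Gh{\widehat\Gamma}
\def\Mb{\overline{\mathcal M}}
\def\vir{\mathrm{vir}}
\def\pt{\mathrm{pt}}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\fB{\mathfrak B}
\def\fS{\mathfrak S}

\begin{document}
\title{Gamma conjecture I for flag bundles}
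\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative form of Gamma conjecture I, in every genus, for bundles of flag varieties of any Lie type over any smooth projective base. For a single flag variety, we determine exactly the sequences of real K\"ahler parameters along which the normalized $J$-function tends to the $\Gh$-class, with matching upper and lower bounds for the error.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Galkin, Golyshev and Iritani \cite{GGI} predicted that the rational curves on a Fano manifold $Z$ determine the class $\Gh_Z=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $T_Z$. For any smooth projective $Z$, put
\[
J^Z_{g,n,d}:=\ev_*\frac{[\Mb_{g,n}(Z,d)]^\vir}{(1-\psi_1)\cdots(1-\psi_n)}\in H^\bullet(Z^n),\qquad J^Z_{0,1,0}:=1 .
\]
The $J$-function is $J_Z(\tau):=e^\tau\sum_de^{\tau\cdot d}J^Z_{0,1,d}$ for $\tau\in H^2(Z)$. We denote its $H^0$-component by $\cG_Z(\tau)$.

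\begin{conjecture}[Gamma conjecture I \cite{GGI}]\label{conj}
If $Z$ is Fano, then $J_Z(\tau)/\cG_Z(\tau)\to\Gh_Z$ along the ray $\tau=t\,c_1(Z)$, $t\to+\infty$.
\end{conjecture}

Chow \cite[Theorem 1.3]{Chow} proved this for flag varieties. That theorem concerns a single variety, a single ray and genus zero. We remove all three restrictions.

Let $G$ be a semisimple group of adjoint type and $F=G/P$ a flag variety of positive dimension. Let $\alpha_1,\dots,\alpha_k$ be the simple roots outside the Levi subgroup of $P$. Regard $\tau\in H^2(F;\R)$ as a weight, expand it in simple roots, and define
\[
\mu(\tau):=\min_{1\le i\le k}\ \frac{\text{coefficient of $\alpha_i$ in }\tau}{\text{coefficient of $\alpha_i$ in }c_1(F)} .
\]
Let $\cE(\tau)$ be the spectral radius of quantum multiplication at $\tau$ by the quantum Euler class $\sum_v\sigma_v\star\sigma^v$, where $\{\sigma_v\}$ and $\{\sigma^v\}$ are dual bases of $H^\bullet(F)$.

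A \emph{flag bundle} is a map $\pi:X=\cP/P\to Y$, where $\cP$ is a principal $G$-bundle on a smooth projective variety $Y$. No splitting or positivity is assumed. We view $H^2(F)=H^2_G(F)$ as a subspace of $H^2(X)$, and write $\Gh_{X/Y}$ for the Gamma class of the relative tangent bundle. For $\beta\in H_2(Y;\Z)$, put
\[
J^X_{g,n,\beta}(\tau):=(e^\tau)^{\boxtimes n}\sum_{\pi_*d=\beta}e^{\tau\cdot d}J^X_{g,n,d}.
\]

\begin{theorem}\label{mainB}
For every flag bundle, every $\beta$, and all $g\ge0$, $n\ge1$ with $(g,n)\ne(0,2)$, this series converges, and
\[
\frac{J^X_{g,n,\beta}(\tau)}{\cG_F(\tau)^n\,\cE(\tau)^{g+n-1}}
=\Gh_{X/Y}^{\boxtimes n}\cup\pi^*J^Y_{g,n,\beta}+O(e^{-\mu(\tau)})
\]
as $\mu(\tau)\to+\infty$, uniformly in $\tau\in H^2(F;\R)$.
\end{theorem}

Chow's theorem is the case $Y=\pt$, $(g,n)=(0,1)$, $\tau=t\,c_1(F)$. The next result shows that the condition $\mu(\tau)\to+\infty$ cannot be weakened.

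\begin{theorem}\label{mainS}
Fix a norm on $H^\bullet(F)$. There is $C>0$ such that
\[
C^{-1}\exp\big(-Ce^{\mu(\tau)}\big)\le\left\|\frac{J_F(\tau)}{\cG_F(\tau)}-\Gh_F\right\|\le C\exp\big(-C^{-1}e^{\mu(\tau)}\big).
\]
The lower bound holds for all $\tau\in H^2(F;\R)$, and the upper bound holds when $\mu(\tau)\ge0$. In particular, $J_F/\cG_F\to\Gh_F$ along a sequence in $H^2(F;\R)$ if and only if $\mu\to+\infty$ along it.
\end{theorem}

For complete flags in $\C^3$, the condition says that $q_1^2q_2$ and $q_1q_2^2$ tend to infinity. Thus one quantum parameter may even tend to zero.

Finally, we return to the anticanonical limit. Say that a Fano manifold $Z$ \emph{satisfies Gamma-I at} $\tau\in H^2(Z;\R)$ if two conditions hold (compare \cite{GHIKLS,HKLSu}). First, $c_1(Z)\star_\tau$ has a simple eigenvalue on $H^{\rm even}(Z)$ whose real part exceeds that of all others. Second, the line spanned by $J_Z(\tau+t\,c_1(Z))$ tends to $\C\Gh_Z$.

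\begin{theorem}\label{mainF}
Let $X\to Y$ be a flag bundle with $X$ and $Y$ Fano. If $Y$ satisfies Gamma-I at $\eta$, then $X$ satisfies Gamma-I at $\pi^*\eta+b\,c_1(T_{X/Y})$ for all large $b$.
\end{theorem}

One cannot take $b=0$ in general: Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} found counterexamples to Conjecture \ref{conj} among $\mathbb P^1$-bundles over projective spaces.

Hu, Ke, Li and Su \cite{HKLSu} showed that Gamma-I propagates through connected regions where the eigenvalue condition holds. For a flag variety, this gives the limit along each ray parallel to $c_1(F)$, as does Chow's argument. Neither gives uniformity in the ray. Hu, Ke, Li and Song \cite{HKLSo} proved Gamma-I for Milnor hypersurfaces, which are projective bundles. For general projective bundles, Iritani and Koto \cite{IK} decomposed the quantum $D$-module formally, and Shen and Shoemaker \cite{SS} determined the asymptotic classes when only curves in the fibres are counted. Ciocan-Fontanine and Koto \cite{CFK} proved a mirror theorem for flag bundles of type A.

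\begin{remark}
The error term in Theorem \ref{mainB} is optimal in general. For a $\mathbb P^1$-bundle with $x=c_1(T_{X/Y})$, the left side for $(g,n,\beta)=(0,1,0)$ is the Bessel quotient
\[
\Gamma(1+x)\frac{I_x(2e^\mu)}{I_0(2e^\mu)}=\Gamma(1+x)\Big(1-\frac{x^2}{4}e^{-\mu}+\cdots\Big).
\]
\end{remark}

\subsection{Outline of proof}
When $\tau$ goes to infinity in an arbitrary way, the quantum connection has up to $k$ different scales. We handle them simultaneously.

\smallskip\noindent\underline{\textit{Step (1)}}
We attach to $\tau$ a tower of fibrations of $F$ and rescale the Schubert basis accordingly. The Chevalley operators then yield a compact family of irreducible non-negative matrices. The filtrations behind this go back to Leung and Li \cite{LL} for $G/B$. The use of Perron--Frobenius theory goes back to Rietsch \cite{Rietsch} and to Cheong and Li \cite{CL}.

\smallskip\noindent\underline{\textit{Step (2)}}
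We compare the equivariant quantum differential equation with a Markov chain and obtain uniform asymptotics. Their leading coefficient can be computed on one ray, where we use Chow's integral formula. This is our only input from mirror symmetry.

\smallskip\noindent\underline{\textit{Step (3)}}
To leading order, the invariants of $X$ are those of $Y$ times counts of sections. Product formulas of this kind are due to Hyvrier \cite{Hyvrier} and Manolache \cite{Man2}. The twisting of the bundle enters through a Seidel element \cite{Seidel}, which acts trivially on the Perron--Frobenius vector.

\subsection{Organization of paper}
Section \ref{sec:not} fixes notation. Sections \ref{sec:A}, \ref{sec:flat} and \ref{sec:push} carry out the three steps. Section \ref{sec:B} proves Theorems \ref{mainB} and \ref{mainF}, and Section \ref{sec:S} proves Theorem \ref{mainS}. Appendix \ref{app} contains two lemmas on differential equations.

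\section{Notation}\label{sec:not}
Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, with roots $R$, positive roots $R^+$ and Weyl group $W$. For a parabolic subgroup $Q\supseteq P$, let $R_Q$ and $W_Q$ be the roots and Weyl group of its Levi subgroup, and let $W^Q$ be the set of minimal coset representatives. Put
\[
\Phi_Q:=R^+\setminus R_Q,\qquad \ell_Q(v):=\#\{\alpha\in\Phi_Q: v\alpha<0\},\qquad \ell:=\ell_P .
\]
Thus $\ell_Q(v)$ is the minimal length in $vW_Q$, and $c_1(G/Q)=\sum_{\alpha\in\Phi_Q}\alpha$. The fundamental weights $\varpi_1,\dots,\varpi_k$ generate the nef cone of $F$. We abbreviate $c_1:=c_1(F)$.

Cohomology has complex coefficients, and $\deg$ is the complex degree. Let $\sigma_v$ ($v\in W^P$) be the $T$-equivariant Schubert class of degree $\ell(v)$, so that $\sigma_v|_e=\delta_{v,e}$. The dual class $\sigma^v$ is a $W$-translate of $\sigma_{v^\vee}$, where $v^\vee W_P=w_0vW_P$. The sign of the equivariant parameter $h\in\mathfrak t$ is chosen so that $\lambda\in H^2_G(F)$ restricts to $(v\lambda)(h)$ at $vP$. Restriction to $eP$ identifies $H_G^\bullet(F)$ with the $W_P$-invariant polynomials in $h$. Let $\tilde\sigma_v\in H_G^\bullet(F)$ be the $W$-average of $\sigma_v$.

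The letters $c,C$ denote positive constants independent of $\tau$, and $x\asymp y$ means $cy\le x\le Cy$. For a function $f$ on a finite set, $\osc f$ is the diameter of its image.

\section{A-model}\label{sec:A}
\subsection{Fundamental solution}
For a smooth projective $Z$, let $L_0:=\mathrm{id}$, and for $d\neq0$ let
\[
L_d(x):=\ev_{1*}\Big(\frac{\ev_2^*x}{1-\psi_1}\cap[\Mb_{0,2}(Z,d)]^\vir\Big).
\]
The series $L_Z(\tau):=e^\tau\sum_de^{\tau\cdot d}L_d$ satisfies
\begin{equation}\label{qde}
\partial_\lambda L_Z=L_Z\circ(\lambda\star_\tau),\qquad L_Z(\tau)1=J_Z(\tau)\qquad(\lambda\in H^2(Z)),
\end{equation}
also equivariantly \cite[Chapter 10]{CK}. For $Z=F$, it is the inverse of the operator $S$ of \cite{Chow} at $\hslash=1$.

For $2g-2+n>0$, define $\bar J^Z_{g,n,d}$ in the same way as $J^Z_{g,n,d}$, but with the $\psi$-classes pulled back from $\Mb_{g,n}$. The descendant--ancestor formula of Kontsevich and Manin \cite{KM} reads
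\begin{equation}\label{km}
J^Z_{g,n,d}=\sum_{d_0+\dots+d_n=d}(L_{d_1}\otimes\dots\otimes L_{d_n})\,\bar J^Z_{g,n,d_0}.
\end{equation}

\subsection{Chevalley formula}
For $v\in W$ and $\alpha\in\Phi_P$, let $d(v,\alpha)$ be $\alpha^\vee$ if $v\alpha<0$, and $0$ otherwise. For $Q\supseteq P$, define
\[
\ind_Q(v,\alpha):=\ell_Q(vs_\alpha)-\ell_Q(v)+\langle c_1(G/Q),d(v,\alpha)\rangle .
\]
An \emph{arrow} $a:v\to w$ is a pair $(v,\alpha)$ with $\ind_P(v,\alpha)=1$, where $v,w\in W^P$ and $wW_P=vs_\alpha W_P$. Write $d_a:=d(v,\alpha)$. The equivariant quantum Chevalley formula \cite{FW,Mih} is
\begin{equation}\label{chev}
\lambda\star_\tau\sigma_v=(v\lambda)(h)\,\sigma_v+\sum_{a:v\to w}\langle\lambda,\alpha^\vee\rangle e^{\tau\cdot d_a}\sigma_w .
\end{equation}
The graph formed by the arrows is strongly connected; see \cite{CL} or \cite[proof of Proposition 3.11]{Chow}.

\begin{lemma}\label{index}
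\textup{(1)} We have $\ind_Q(v,\alpha)=0$ if $\alpha\in R_Q$, and $\ind_Q(v,\alpha)\ge1$ otherwise.

\textup{(2)} If $\ind_Q(v,\alpha)=1$, then $\ind_{Q'}(v,\alpha)=1$ for all $P\subseteq Q'\subseteq Q$.
\end{lemma}
\begin{proof}
(1) The case $\alpha\in R_Q$ is clear. Let $\alpha\in\Phi_Q$. If $v\alpha>0$, then $vs_\alpha W_Q>vW_Q$ in the Bruhat order, and we are done. If $v\alpha<0$, put $\Sigma:=\Phi_Q\setminus s_\alpha\Phi_Q$. Then $\ell_Q(v)-\ell_Q(vs_\alpha)\le|\Sigma|$. Since $\Phi_Q\cap s_\alpha\Phi_Q$ is $s_\alpha$-stable,
\[
\langle c_1(G/Q),\alpha^\vee\rangle=\sum_{\gamma\in\Sigma}\langle\gamma,\alpha^\vee\rangle .
\]
Each summand is at least $1$, because $\langle\gamma,\alpha^\vee\rangle\le0$ would give $s_\alpha\gamma\in\Phi_Q$. The summand for $\gamma=\alpha$ is $2$. This proves (1).

(2) The function
\[
\varphi(\gamma):=\mathbf 1_{vs_\alpha\gamma<0}-\mathbf 1_{v\gamma<0}+\langle\gamma,d(v,\alpha)\rangle
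\]
on $R$ is odd. For $x\in W_Q$, we have $x^{-1}\alpha\in\Phi_Q$ and
\[
\ind_{Q'}(vx,x^{-1}\alpha)=\ind_Q(v,\alpha)+\sum_{\gamma\in\Phi_{Q'}\cap R_Q}\varphi(x\gamma).
\]
The average of $\varphi(x\gamma)$ over $x\in W_Q$ is zero, as one sees on replacing $x$ by $xs_\gamma$. So the left side has average $1$. It is always at least $1$ by (1), and hence always equals $1$.
\end{proof}

\subsection{Rescaling}
Given a numbering of $\alpha_1,\dots,\alpha_k$, let $P_j$ be obtained from $P$ by adding $\alpha_1,\dots,\alpha_j$ to the Levi subgroup. Thus $P_0=P$ and $P_k=G$. The map $\pi_j:F\to G/P_j$ is a flag bundle with fibre $F_j:=P_j/P$ and group $G_j:=P_j/\mathrm{Rad}(P_j)$. Put
\[
n_j:=\dim F_j,\qquad c^{(j)}:=c_1-c_1(G/P_j),\qquad r_j(v):=\ell(v)-\ell_{P_j}(v).
\]
Note that $r_j(v^\vee)=n_j-r_j(v)$.

\begin{lemma}\label{scales}
Every $\tau\in H^2(F;\R)$ can be written, for a suitable numbering, as $\tau=\sum_{j=1}^kb_jc^{(j)}$ with $b_1,\dots,b_{k-1}\ge0$. In any such expression, $b_k=\mu(\tau)$.
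\end{lemma}
\begin{proof}
The coefficient of $\alpha_i$ in $c^{(j)}$ is positive for $i\le j$ and zero for $j<i\le k$. This gives the second claim.

In $\tau-\mu(\tau)c_1$, the coefficients of $\alpha_1,\dots,\alpha_k$ are non-negative and one of them vanishes. Call that root $\alpha_k$. Subtract the largest multiple of $c^{(k-1)}$ that keeps these coefficients non-negative, and continue. The final remainder is $W_P$-invariant and lies in the span of $R_P$, so it is zero.
\end{proof}

We always choose such an expression for $\tau$, and set
\[
s_j:=e^{b_j+\dots+b_k},\qquad s:=s_k=e^{\mu(\tau)},\qquad \Delta_v:=e^{\sum_jb_jr_j(v)},\qquad \xi_j:=\sum_{i\le j}\frac{\varpi_i}{s_i},\qquad\xi:=\xi_k .
\]
Thus $s_1\ge\dots\ge s_k$. An arrow $a=(v,\alpha)$ has \emph{level} $m$ if $\alpha\in R_{P_m}\setminus R_{P_{m-1}}$. It is then called \emph{tight} if $\ind_{P_j}(a)=1$ for all $j<m$. With $\varepsilon_j:=e^{-b_j}\in(0,1]$ for $j<k$, an arrow $a:v\to w$ of level $m$ satisfies
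\begin{equation}\label{weight}
e^{\tau\cdot d_a}\frac{\Delta_w}{\Delta_v}=\exp\sum_jb_j\big(1-\ind_{P_j}(a)\big)=s_m\prod_{j<m}\varepsilon_j^{\,\ind_{P_j}(a)-1}.
\end{equation}
The exponents on the right are non-negative by Lemma \ref{index}(1).

\begin{lemma}\label{connected}
The tight arrows of level at most $m$ make each fibre of $W/W_P\to W/W_{P_m}$ strongly connected.
\end{lemma}
\begin{proof}
Within one such fibre, the arrows of $G/P_{m-1}$ with $\alpha\in R_{P_m}$ form the graph of the flag variety $P_m/P_{m-1}$, which is strongly connected. By Lemma \ref{index}(2), each of them is also a tight arrow of $F$. The claim follows by induction on $m$.
\end{proof}

\subsection{Schubert positive points}
Take $h=0$ and $\tau$ real. Multiplication by an ample class is an irreducible non-negative matrix. By commutativity, its Perron--Frobenius vector $\Psi=\sum_v\Psi_v\sigma_v$ is an eigenvector of every quantum multiplication. Normalize it by $\Psi_v>0$ and $(\Psi,\Psi)=1$ for the Poincar\'e pairing. Put
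\[
\chi_v:=(\Psi,\sigma_v)=\Psi_{v^\vee},\qquad\nu_v:=\chi_v\Psi_v .
\]
Then $\sum_v\nu_v=1$. The class $\sigma_v$ acts on $\Psi$ by $\chi_v/\chi_e$, so $\cE=\chi_e^{-2}$.

Let $p_\lambda$ be the eigenvalue of $\lambda\star$ on $\Psi$, and let $u:=p_{c_1}$. The expression $\partial_{\lambda'}p_\lambda=(\Psi,\partial_{\lambda'}(\lambda\star)\Psi)$ is symmetric in $\lambda,\lambda'$. By homogeneity, $\partial_\lambda u=\partial_{c_1}p_\lambda=p_\lambda$. For an arrow $a:v\to w$, define
\[
\rho_a(\lambda):=\langle\lambda,\alpha^\vee\rangle e^{\tau\cdot d_a}\chi_w/\chi_v .
\]
The sum of $\rho_a(\lambda)$ over the arrows leaving any given $v$ is $\partial_\lambda u$.

\begin{proposition}\label{PF}
Let $\Delta_v$, $s_j$ and $\xi_j$ be attached to $\tau$. The following hold at $\tau+\zeta$, uniformly for $\tau\in H^2(F;\R)$ and $\zeta$ in a bounded subset of $H^2(F;\R)$.
\begin{enumerate}
\item $\chi_v\asymp\chi_e\Delta_v$ and $\nu_v\asymp1$, and the first derivatives of $\log\chi_v$ are bounded. In particular, $\chi_e^{-2}\asymp e^{\sum_jb_jn_j}$.
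\item $|\rho_a(\lambda)|\le C|\lambda|s_m$ if $a$ has level $m$.
\item $0\le\rho_a(\xi_j)\le C$ for all $a$, and $\rho_a(\xi_j)\ge c$ if $a$ is tight of level at most $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an arrow of level $m$,
\[
s_m\langle\xi_j,\alpha^\vee\rangle=\sum_{i\le\min(j,m)}\langle\varpi_i,\alpha^\vee\rangle\,\varepsilon_i\cdots\varepsilon_{m-1}.
\]
This is a polynomial in the $\varepsilon_i$, and it is at least $1$ if $m\le j$. By \eqref{weight}, the matrix of $\xi\star_{\tau+\zeta}$ in the basis $\{\sigma_v/\Delta_v\}$ therefore depends only on $(\varepsilon,\zeta)$ and is polynomial in $\varepsilon$. By Lemma \ref{connected}, it is irreducible on the whole closed cube $\varepsilon\in[0,1]^{k-1}$.

Its normalized left and right Perron--Frobenius vectors are thus smooth and positive on a compact parameter set. They are proportional to $(\chi_v/\Delta_v)$ and $(\Psi_v\Delta_v)$. So the logarithms of $\nu_v$ and $\chi_v/(\chi_e\Delta_v)$ are bounded together with their $\zeta$-derivatives. Since $\chi_v^2=\nu_v\chi_v/\chi_{v^\vee}$, we obtain (1). Parts (2) and (3) now follow from \eqref{weight}.
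\end{proof}

\subsection{Relative degree}
Call a class \emph{$j$-tautological} if it comes from $H^\bullet_{G_j}(F_j)$.

\begin{lemma}\label{fil}
The class $\tilde\sigma_v$ is an $H_G^\bullet(G/P_j)$-linear combination of $j$-tautological classes of degree at most $r_j(v)$. Moreover, $\tilde\sigma_v-\sigma_v$ is a $\C[h]$-linear combination of classes $\sigma_w$ with $\ell(w)<\ell(v)$ and $r_j(w)\le r_j(v)$ for all $j$.
\end{lemma}
\begin{proof}
Choose homogeneous $j$-tautological Leray--Hirsch bases $\{x_i\}$ and $\{x^i\}$ that are dual under $\pi_{j*}$. Then $\sigma_v=\sum_i\pi_{j*}(\sigma_vx^i)\,x_i$. The coefficient of $x_i$ has degree $\ell(v)-\deg x_i$, and it is supported on a Schubert variety of codimension $\ell_{P_j}(v)$. So it vanishes if $\deg x_i>r_j(v)$. The $x_i$ are $W$-invariant, so the same holds for all $W$-translates of $\sigma_v$. Averaging proves the first claim.

Apply this also to $\sigma^w$. The coefficient $\int_F\tilde\sigma_v\sigma^w$ then vanishes unless $r_j(v)+r_j(w^\vee)\ge n_j$ for all $j$. When $\ell(w)=\ell(v)$, it equals $\delta_{v,w}$.
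\end{proof}

\section{Flat sections}\label{sec:flat}
\subsection{Positivity}
Define
\[
y_v(\tau,h):=(L_F(\tau)\sigma_v)|_e=e^{\tau(h)}\sum_de^{\tau\cdot d}y_{v,d}(h).
\]
Then $y_{v,0}=\delta_{v,e}$ and $y_e(\tau,0)=\cG_F(\tau)$. Fix a small closed ball $\DD\subset\mathfrak t$ about $0$, stable under conjugation, on which $|(c_1-vc_1)(h)|\le\frac12$ for all $v$.

\begin{lemma}\label{pos}
The series $y_v$ converges for $h\in\DD$. For real $\tau$, the following hold.
\begin{enumerate}
\item $y_v\ge0$ and $y_e>0$ for real $h$, and $|y_v(\tau,h)|\le y_v(\tau,\real h)$ for all $h\in\DD$.
\item The $H^2$-component $\tau'$ of $J_F(\tau)/\cG_F(\tau)$ satisfies $\mu(\tau')\le\mu(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equations \eqref{qde} and \eqref{chev} give
\[
\big(c_1\cdot d+(c_1-vc_1)(h)\big)\,y_{v,d}=\sum_{a:v\to w}\langle c_1,\alpha^\vee\rangle\,y_{w,d-d_a}.
\]
Each step of this recursion lowers $c_1\cdot d-\ell(v)$ by one. Hence $y_{v,d}$ decays factorially in $c_1\cdot d$. It is also a non-negative combination of products of factors $(c_1\cdot d'+(c_1-wc_1)(h))^{-1}$ with $d'\ne0$ effective. This proves convergence and (1).

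The class $\tau'$ is the $h$-differential of $\log y_e$ at $h=0$. Each $c_1-wc_1$ is a sum of positive roots, so $\tau-\tau'$ is a non-negative combination of positive roots. This proves (2).
\end{proof}

\subsection{Uniform asymptotics}
Put $f_v:=y_v/(e^u\chi_v)$.

\begin{proposition}\label{unif}
There is a function $A$ on $\DD$ with $A(0)>0$ such that, for each fixed $R>0$,
\[
f_v(\tau,h)=A(h)+O(1/s)\quad\text{and}\quad f_v(\tau,0)\asymp1
\]
uniformly for $\mu(\tau)\ge-R$ and $h\in\DD$.
\end{proposition}
\begin{proof}
Put $\bar f:=\sum_v\nu_vf_v=e^{-u}\sum_v\Psi_vy_v$. By \eqref{qde} and \eqref{chev},
\begin{align}
\partial_\lambda f_v&=\sum_{a:v\to w}\rho_a(\lambda)(f_w-f_v)+\big((v\lambda)(h)-\partial_\lambda\log\chi_v\big)f_v,\label{feq}\\
\partial_\lambda\bar f&=\sum_v\nu_v\big((v\lambda)(h)+\partial_\lambda\log\Psi_v\big)f_v.\label{fbar}
\end{align}
The coefficients in \eqref{fbar} sum to zero. Indeed, $\sum_v\nu_v\partial_\lambda\log\Psi_v=(\Psi,\partial_\lambda\Psi)=0$. For ample $\lambda$, the linear form $\sum_v\nu_v\,v\lambda$ is the first variation in $h$ of the simple eigenvalue $p_\lambda$. This form is $W$-invariant, because $\lambda\star$ is defined on $H^\bullet_G(F)$. So it vanishes for ample $\lambda$, and then for all $\lambda$. By Proposition \ref{PF}(1),
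\begin{equation}\label{drift}
|\partial_\lambda\bar f|\le C|\lambda|\osc f .
\end{equation}

Let $\mu(\tau)\ge0$, and restrict \eqref{feq} to the segment $I=\{\tau+t\xi:-s\le t\le0\}$, which has bounded length. The first term in \eqref{feq} satisfies the hypotheses of Lemma \ref{markov}, by Lemma \ref{connected} and Proposition \ref{PF}(3). The coefficient in the second term is $O(1/s)$. Variation of constants gives
\begin{equation}\label{mix}
\osc f(\tau)\le C\Big(e^{-cs}+\frac1s\int_0^se^{-ct}dt\Big)\sup_I|f|\le\frac Cs\sup_I|f| .
\end{equation}

Suppose $h$ is real. Then $\bar f\asymp\max_vf_v>0$, so $\log\bar f$ has bounded derivatives everywhere by \eqref{drift}. Hence $\sup_I|f|\le C\bar f(\tau)$, and \eqref{drift} and \eqref{mix} give
\[
|\partial_\lambda\log\bar f|\le C|\lambda|e^{-\mu(\tau)} .
\]
Since $\mu(\tau+tc_1)=\mu(\tau)+t$, the function $\log\bar f$ converges along the ray $\tau+tc_1$, and the limit differs from $\log\bar f(\tau)$ by $O(1/s)$. The limit is the same for any two rays, because $\mu\to\infty$ uniformly on the segments joining them. Comparing with $\tau=0$, we find that $\bar f\asymp1$ for $\mu\ge0$, and hence for $\mu\ge-R$. Now apply the lower bound in Lemma \ref{markov} to the last $\min(1,s)$ units of time on $I$. It gives $f_v\asymp1$.

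For complex $h$, Lemma \ref{pos}(1) shows that $f$ is bounded on every region $\mu\ge-R$. By \eqref{mix} and \eqref{drift}, both $\osc f$ and the derivatives of $\bar f$ are $O(1/s)$. Integrating along the same rays proves the proposition.
\end{proof}

\subsection{The leading coefficient}
Write $L_F(\tau)^{-1}\Gh_F=\sum_vV_v(\tau,h)\sigma_v$, using the equivariant Gamma class. We shrink $\DD$ if necessary.

\begin{theorem}[Chow]\label{chow}
Let $G$ be simple and $N=\dim F$. For $\hslash>0$ and $h\in\DD$,
\[
\hslash^{N-\ell(v)}V_v(-c_1\log\hslash,h)=\int_{\R_{>0}^N}e^{-f_P(x)/\hslash}\,\gamma_P(x)^{-h}\,g_v(x;\hslash,\hslash h)\,\frac{dx_1\cdots dx_N}{x_1\cdots x_N}.
\]
Here $f_P$ is a Laurent polynomial with positive coefficients, $\gamma_P$ is a monomial map to the dual torus, and $g_v$ is Laurent in $x$ and polynomial in its other arguments. The function $f_P$ is proper on $\R^N_{>0}$ and has a unique critical point $x_0$ there, a non-degenerate minimum. Moreover, $\gamma_P(x_0)=1$ and $g_v(x_0;0,0)>0$.
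\end{theorem}

This is \cite[Theorem 1.11]{Chow} at $q=1$ with equivariant parameter $-\hslash h$, rewritten using homogeneity. For the claims about $x_0$, see the proofs of Lemmas 5.9 and 6.22 there. They show that $x_0$ is unipotent, so $\gamma_P(x_0)=1$, and that it corresponds to the Schubert positive point. By Theorem 5.2(4) there, $g_v(x_0;0,0)$ is the value of $\sigma^v$ at that point.

Put $A_0:=A(0)$.

\begin{corollary}\label{equiv}
In each degree of $H_G^\bullet(F)$, and uniformly for $\mu(\tau)\ge-R$,
\[
L_F(\tau)\tilde\sigma_v=A_0e^u\chi_v\big(\Gh_F+O(1/s)\big).
\]
\end{corollary}
\begin{proof}
Laplace's method in Theorem \ref{chow} shows that $V_v(tc_1,0)>0$ for large $t$, and that $V_v(tc_1,h)/V_v(tc_1,0)\to1$. Both properties pass to products, so they hold for semisimple $G$.

Consider the identity $\Gh_F|_e(h)=\sum_vy_v(tc_1,h)V_v(tc_1,h)$. At $h=0$, its terms are positive and sum to $1$. The ratio of each term to its value at $h=0$ tends to $A(h)/A_0$. Hence $A(h)=A_0\,\Gh_F|_e(h)$.

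By Lemma \ref{fil} and Proposition \ref{PF}(1), every $\sigma_w$ occurring in $\tilde\sigma_v-\sigma_v$ has $\chi_w\le C\chi_v/s$. So the restriction of the asserted formula to $e$ holds uniformly on $\DD$. Cauchy's estimates give it for each Taylor coefficient.
\end{proof}

\section{Push-forward formula}\label{sec:push}
Let $\pi:X=\cP/P\to Y$ be a flag bundle. The \emph{fibre degree} of $d\in H_2(X;\Z)$ is its restriction $\delta$ to $H^2(F)$. By the exact sequence $H_2(F)\to H_2(X)\to H_2(Y)$, the class $d$ is determined by $\delta$ and $\beta=\pi_*d$. Let $\kappa(\beta)\in\pi_1(G)$ be the topological type of $\cP$ on a curve of class $\beta$. We assume that $n\ge1$, and that $\beta\ne0$ or $2g-2+n>0$.

\subsection{Virtual classes}
The following argument follows the method of \cite{Costello,Man2}.

\begin{lemma}\label{push}
Let $x_1,\dots,x_n\in H^\bullet_G(F)$ be homogeneous, and put $D:=(1-g)\dim F+c_1\cdot\delta$. Consider the push-forward of $\prod_i\ev_i^*x_i\cap[\Mb_{g,n}(X,d)]^\vir$ to $\Mb_{g,n}(Y,\beta)$.
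\begin{enumerate}
\item It vanishes if $\sum_i\deg x_i<D$.
\item It equals $N_{g,\kappa(\beta),\delta}(x_1,\dots,x_n)\,[\Mb_{g,n}(Y,\beta)]^\vir$ if $\sum_i\deg x_i=D$.
\end{enumerate}
Here $N_{g,\kappa,\delta}$ is the virtual number of sections of $E/P\to C$ of fibre degree $\delta$ with insertions $x_i$, for any fixed $n$-pointed curve $C$ of genus $g$ and any $G$-bundle $E$ of type $\kappa$ on it.
\end{lemma}
\begin{proof}
Let $\fB_G$ and $\fB_P$ be the stacks of $n$-pointed prestable curves of genus $g$ with a $G$-bundle and a $P$-bundle, respectively. They are smooth over the stack of prestable curves and have affine stabilizers. The components of $\fB_G$ are the loci $\fB_\kappa$ of fixed topological type, since this is true over smooth curves.

Call a map $p:C'\to C$ of pointed prestable curves a \emph{contraction} if $Rp_*\mathcal O=\mathcal O$, so that it only collapses trees of rational curves. Let $\fS$ parametrize a point $(C,E)\in\fB_\kappa$ together with a stable map $C'\to E/P$ of fibre degree $\delta$ whose projection to $C$ is a contraction. Limits of contractions are contractions, by Zariski's connectedness theorem and the equality of genera. So $\fS$ is closed in a relative stack of stable maps, and $\fS\to\fB_\kappa$ is proper of Deligne--Mumford type.

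The stable map reduces $p^*E$ to $P$, which gives a morphism $\fS\to\fB_P$. This morphism is \'etale. Indeed, an infinitesimal deformation of $C'$ induces a unique deformation of the contraction, by pushing forward the structure sheaf. Deformations of $p^*E$ then descend uniquely, because $R\Gamma(C',p^*\mathrm{ad}\,E)=R\Gamma(C,\mathrm{ad}\,E)$. Thus $\fS$ is smooth, and it has dimension $\dim\fB_\kappa+D$ by Riemann--Roch.

Stabilizing the composite map to $Y$ gives
\[
\Mb_{g,n}(X,d)=\Mb_{g,n}(Y,\beta)\times_{\fB_\kappa}\fS .
\]
The classifying map $Y\to BG$ is smooth with relative tangent bundle $\mathcal T=T\cP/G$, and $X\to BP$ is its base change. Hence the two virtual classes are defined by the obstruction theories dual to $R\Gamma(C,f^*\mathcal T)$ and $R\Gamma(C',p^*f^*\mathcal T)$, relative to $\fB_G$ and $\fB_P$, where $f:C\to Y$ is the stabilized map. The second complex is the pull-back of the first. So $[\Mb_{g,n}(X,d)]^\vir$ is the virtual pull-back of $[\fS]$.

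Virtual pull-back commutes with proper push-forward; see \cite[Theorem 4.1]{Man1}, and \cite[Appendix B]{BS} for morphisms of Deligne--Mumford type. We apply this over a finite type open substack of $\fB_\kappa$. The $x_i$ are algebraic classes on $BP$. The push-forward of $\prod_i\ev_i^*x_i\cap[\fS]$ to the irreducible stack $\fB_\kappa$ has codimension $\sum_i\deg x_i-D$. It is therefore zero in case (1), and a multiple of $[\fB_\kappa]$ in case (2). Pulling back to a point $(C,E)$ identifies the multiple.
\end{proof}

\subsection{Seidel elements}
Put $\Omega_{g,\kappa}:=\sum_\delta e^{\tau\cdot\delta}N_{g,\kappa,\delta}$, a multilinear form on $H^\bullet(F)$. Define $S_\kappa\in H^\bullet(F)$ by $(S_\kappa,x)=\Omega_{0,\kappa}(x)$.

\begin{lemma}\label{seidel}
For real $\tau$, we have $S_\kappa\star\Psi=\Psi$ and
\[
\Omega_{g,\kappa}(x_1,\dots,x_n)=\int_FS_\kappa\star\Big(\sum_v\sigma_v\star\sigma^v\Big)^{\star g}\star x_1\star\dots\star x_n .
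\]
In particular, $\Omega_{g,\kappa}(\Psi,\dots,\Psi)=\chi_e^{2-2g-n}$.
\end{lemma}
\begin{proof}
The smoothing parameter of a node of $C$ pulls back to $\fS$ as the product of the smoothing parameters of the nodes of $C'$ above it. As in the proof of the splitting axiom \cite{Behrend}, the numbers $N$ therefore obey the usual cutting rules, with $\kappa$ and $\delta$ additive. For the trivial bundle on a three-pointed sphere, they are the structure constants of $\star$.

Degenerate $C$ into such spheres and one further sphere carrying $\kappa$. This gives the displayed formula. Using two further spheres gives Seidel's relation $S_{\kappa+\kappa'}=S_\kappa\star S_{\kappa'}$ \cite{Seidel}. Also $S_0=1$ for degree reasons. As $\pi_1(G)$ is finite, $S_\kappa$ acts on $\Psi$ by a root of unity.

Represent $\kappa$ by a cocharacter whose pairings with the roots lie in $\{0,\pm1\}$. The corresponding bundle $E$ on $\mathbb P^1$ has $H^1(\mathrm{ad}\,E)=0$. So the fibre of $\fS$ over it is smooth of the expected dimension. Hence $S_\kappa$ is a non-negative combination of Schubert classes, and the root of unity is $1$.

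The last claim follows because $\Psi$ acts on itself by $\chi_e^{-1}$, the quantum Euler class acts by $\chi_e^{-2}$, and $\int_F\Psi=\chi_e$.
\end{proof}

\subsection{Leading terms}
Identify $H^\bullet(X)$ with $H^\bullet(Y)\otimes H^\bullet(F)$ through $\phi\otimes\sigma_v\mapsto\pi^*\phi\cup\tilde\sigma_v$. Let $\|\cdot\|_\tau$ be the norm for which the classes $\phi\otimes\sigma_v/\chi_v$ are orthonormal, where $\phi$ runs through a fixed homogeneous basis. For $\beta\ne0$, define operators $B_\beta^X$ and $B^Y_\beta$ by
\[
(B^X_\beta x,x')=\sum_{\pi_*d=\beta}e^{\tau\cdot d}\langle x,x'\rangle^X_{0,2,d},\qquad (B^Y_\beta\phi,\phi')=\langle\phi,\phi'\rangle^Y_{0,2,\beta}.
\]
Also put $\bar J^X_{g,n,\beta}:=\sum_{\pi_*d=\beta}e^{\tau\cdot d}\bar J^X_{g,n,d}$.

\begin{proposition}\label{lead}
These sums are finite. As $s\to\infty$, in the norms induced by $\|\cdot\|_\tau$,
\[
B^X_\beta=B^Y_\beta\otimes(S_{\kappa(\beta)}\star)+O(1/s),\qquad
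\bar J^X_{g,n,\beta}=\bar J^Y_{g,n,\beta}\otimes\Omega_{g,\kappa(\beta)}+O(\chi_e^{2-2g-n}/s),
\]
where $\Omega$ is viewed as a tensor by Poincar\'e duality. The main terms are $O(1)$ and $O(\chi_e^{2-2g-n})$, respectively.
\end{proposition}
\begin{proof}
Consider a genus $g$ invariant of $X$ of class $d$, with insertions $\phi_i\otimes\sigma_{v_i}$ and possibly a class from $\Mb_{g,n}$. Apply Lemmas \ref{fil} and \ref{push}(1) to each flag bundle $X\to\cP/P_j$. The invariant vanishes unless
\[
m_j:=\sum_ir_j(v_i)-(1-g)n_j-c^{(j)}\cdot d\ \ge0\qquad(1\le j\le k).
\]
As $c^{(k)}$ is relatively ample, only finitely many effective $d$ over $\beta$ qualify. By Proposition \ref{PF}(1),
\[
\frac{e^{\tau\cdot d}}{\prod_i\chi_{v_i}}\asymp\chi_e^{2-2g-n}e^{-\sum_jb_jm_j}\le\chi_e^{2-2g-n}s^{-m_k}.
\]
So the terms with $m_k\ge1$ belong to the error. The terms with $m_k=0$ are computed by Lemma \ref{push}(2). This proves the estimates for the corresponding multilinear forms.

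The same reasoning, with $m_j=r_j(v_1)+r_j(v_2)-n_j$, shows that the Poincar\'e pairing of $X$ is the product pairing plus $O(1/s)$. The product pairing and its inverse are bounded, since $\chi_v\chi_{v^\vee}=\nu_v\asymp1$. So we may pass from forms to operators and tensors.
\end{proof}

\section{Proof of Gamma conjecture I for flag bundles}\label{sec:B}
\subsection{Fundamental solution}
Define $\Theta:H^\bullet(X)\to H^\bullet(Y)$ by $\phi\otimes x\mapsto(\Psi,x)\phi$. Put $L^X_\beta(\tau):=e^\tau\sum_{\pi_*d=\beta}e^{\tau\cdot d}L^X_d$. We use $\|\cdot\|_\tau$ on the source of these operators and a fixed norm on the target. Then $\Theta$ is bounded.

\begin{proposition}\label{Lbundle}
The series $L^X_\beta(\tau)$ converges, and as $s\to\infty$,
\begin{equation}\label{Lb}
L^X_\beta(\tau)=A_0e^u\big(\Gh_{X/Y}\,\pi^*L^Y_\beta\,\Theta+O(1/s)\big).
\end{equation}
If $X$ and $Y$ are Fano, then locally uniformly in $\eta\in H^2(Y)$,
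\begin{equation}\label{Lsum}
L_X(\tau+\pi^*\eta)=A_0e^u\big(\Gh_{X/Y}\,\pi^*L_Y(\eta)\,\Theta+o(1)\big).
\end{equation}
\end{proposition}
\begin{proof}
For $\beta=0$, the moduli spaces are the unobstructed bundles $\cP\times^G\Mb_{0,2}(F,d)$. So $L^X_0(\tau)$ is $H^\bullet(Y)$-linear and is induced by the $G$-equivariant operator $L_F(\tau)$. In this case \eqref{Lb} is Corollary \ref{equiv}.

Fix an integral ample class $H$ on $Y$. Equation \eqref{qde} and the divisor axiom give
\begin{equation}\label{rec}
(H\cdot\beta)L^X_\beta+[H\cup,L^X_\beta]=\sum_{\beta'\ne0}(H\cdot\beta')\,L^X_{\beta-\beta'}B^X_{\beta'},
\end{equation}
and likewise for $Y$. The sum is finite. In the basis $\{\phi\otimes\sigma_v/\chi_v\}$, the commutator with $H\cup$ is a nilpotent operator independent of $\tau$. So for effective $\beta\ne0$, the operator on the left of \eqref{rec} has an inverse of norm at most $C/(H\cdot\beta)$.

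By Proposition \ref{lead} and Lemma \ref{seidel}, $B^X_{\beta'}$ is bounded and $\Theta B^X_{\beta'}=B^Y_{\beta'}\Theta+O(1/s)$. Also, $\Theta$ commutes with $H\cup$. Convergence and \eqref{Lb} now follow by induction on $H\cdot\beta$.

If $X$ is Fano, only finitely many $B^X_{\beta'}$ are non-zero. Then \eqref{rec} shows that $e^{-u}\|L^X_\beta\|$ decays faster than any exponential in $H\cdot\beta$, uniformly for large $s$. Dominated convergence gives \eqref{Lsum}.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}
By Proposition \ref{unif}, $\cG_F=A_0e^u\chi_e(1+O(1/s))$. Applying \eqref{Lb} to $1/\chi_e$ proves the case $(g,n)=(0,1)$.

Let $2g-2+n>0$. By \eqref{km}, $J^X_{g,n,\beta}(\tau)$ is the finite sum
\[
\sum_{\beta_0+\dots+\beta_n=\beta}\big(L^X_{\beta_1}(\tau)\otimes\dots\otimes L^X_{\beta_n}(\tau)\big)\bar J^X_{g,n,\beta_0}.
\]
By Proposition \ref{lead} and Lemma \ref{seidel}, the tensor $\bar J^X_{g,n,\beta_0}$ has norm $O(\chi_e^{2-2g-n})$, and
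\[
\Theta^{\otimes n}\bar J^X_{g,n,\beta_0}=\chi_e^{2-2g-n}\big(\bar J^Y_{g,n,\beta_0}+O(1/s)\big).
\]
Substituting \eqref{Lb} and using \eqref{km} for $Y$, we obtain
\[
J^X_{g,n,\beta}(\tau)=(A_0e^u)^n\chi_e^{2-2g-n}\big(\Gh_{X/Y}^{\boxtimes n}\cup\pi^*J^Y_{g,n,\beta}+O(1/s)\big).
\]
Since $\cE=\chi_e^{-2}$, the prefactor is $\cG_F^n\,\cE^{g+n-1}(1+O(1/s))$. \qed

\subsection{Proof of Theorem \ref{mainF}}
We work in even cohomology. Let $Z$ be Fano, and suppose that $M=c_1(Z)\star_\vartheta$ has a simple rightmost eigenvalue $\lambda$ with eigenvector $\Psi_Z$. By homogeneity, $\hat L_Z(t):=L_Z(\vartheta+t\,c_1(Z))e^{-t\deg}$ satisfies
\[
\hat L_Z'=\hat L_Z(e^tM-\deg).
\]
Apply Lemma \ref{dominant} to its rows. After scaling, $\hat L_Z(t)$ tends to a rank one operator $\mathcal A_Z\otimes(\Psi_Z,\cdot)$. For each $t\ge t_0$, the line $\C\mathcal A_Z$ contains a vector
\begin{equation}\label{Aline}
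\hat L_Z(t)\Psi_Z+O\big(e^{-t}\|\hat L_Z(t)\|\big).
\end{equation}
The line $\C\Psi_Z$ is a direct factor of a Frobenius algebra, so $(\Psi_Z,1)\ne0$. Hence Gamma-I at $\vartheta$ means that $\C\mathcal A_Z=\C\Gh_Z$.

The line $\C\mathcal A_Z$ is locally constant in $\vartheta$ (compare \cite{HKLSu}). Indeed, let $\gamma$ be a linear functional. If $\gamma(\mathcal A_Z)\ne0$, then $e^{-t}\log\|\gamma\hat L_Z(t)\|\to\real\lambda$. Otherwise the upper limit is at most $\real\lambda-c$. By \eqref{qde}, moving $\vartheta$ a small distance $r$ changes this quantity by $O(r)$, uniformly in $t$. So the annihilator of $\mathcal A_Z$ does not change.

Now take $Z=X$ and $\vartheta=\tau+\pi^*\eta$ with $\tau=bc_1$, so that $s=e^b$. Use the basis $\{\phi\otimes\sigma_v/\chi_v\}$. In the basis $\{\sigma_v/\chi_v\}$, the operator $c_1\star_\tau$ of $F$ is $sM_0$ for a constant irreducible non-negative matrix $M_0$, and $\Psi$ is a constant vector. As $H^2_G(\pt)=0$, the classes $d$ with $\pi_*d=0$ contribute
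\[
s(1\otimes M_0)+(c_1(Y)\cup)\otimes1+O(1/s)
\]
to $M$. The proof of Proposition \ref{lead} treats each $d$ separately. So the classes over $\beta\ne0$ contribute the bounded term
\[
e^{\eta\cdot\beta}B^Y_\beta\otimes\big(c_1(Y)\cdot\beta+\partial_{c_1}\big)(S_{\kappa(\beta)}\star)+O(1/s).
\]
Only finitely many $\beta$ occur. By Lemma \ref{seidel}, $(\Psi,\partial_{c_1}(S_\kappa\star)\Psi)=0$.

A change of basis of the form $\mathrm{id}+O(1/s)$ therefore splits $M$ into two blocks. The block on $H^{\rm even}(Y)\otimes\Psi$ is $u+c_1(Y)\star_\eta+O(1/s)$. The other block has Hermitian part at most $u-cs$ for a suitable fixed inner product. So for large $b$, $M$ has a simple rightmost eigenvalue, and $\Psi_X\to\Psi_Y\otimes\Psi$. Moreover, Lemma \ref{dominant} applies after a uniformly bounded change of basis. Thus \eqref{Aline} holds for $X$ with constants independent of $b$.

The line $\C\mathcal A_X$ is constant for large $b$. Fix $t\ge t_0$ and let $b\to\infty$. By \eqref{Lsum} and homogeneity, a scalar multiple of $\hat L_X(t)$ tends to $\Gh_{X/Y}\pi^*\hat L_Y(t)\Theta$. So $\C\mathcal A_X$ contains a vector
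\[
\Gh_{X/Y}\,\pi^*\hat L_Y(t)\Psi_Y+O\big(e^{-t}\|\hat L_Y(t)\|\big).
\]
Letting $t\to\infty$, we find that it contains $\Gh_{X/Y}\,\pi^*\Gh_Y=\Gh_X$. \qed

\section{Proof of Theorem \ref{mainS}}\label{sec:S}
Set $h=0$ and $\Lambda_v:=L_F(\tau)\sigma_v/y_v\in H^\bullet(F;\R)$, so that $\Lambda_e=J_F/\cG_F$. Then
\begin{equation}\label{Leq}
\partial_\lambda\Lambda_v=\sum_{a:v\to w}\rho_a(\lambda)\frac{f_w}{f_v}(\Lambda_w-\Lambda_v).
\end{equation}
On any region $\mu\ge-R$, we have $f_w/f_v\asymp1$ and $\Lambda_v=\Gh_F+O(1/s)$, by Proposition \ref{unif} and Corollary \ref{equiv}. In nef directions, the propagators of \eqref{Leq} are stochastic matrices. Start at $\tau$, follow $\xi$ for time $\min(1,s)$, and then follow $c_1$ to infinity. By Lemma \ref{markov},
\begin{equation}\label{convex}
\Gh_F=\sum_v\omega_v\Lambda_v(\tau),\qquad\sum_v\omega_v=1,\quad\omega_v\ge\omega_0>0,
\end{equation}
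where $\omega_0$ depends only on $F$ and $R$.

\subsection{Upper bound}
Let $\mu(\tau)\ge0$. Lemma \ref{markov} on the segment from $\tau-s\xi$ to $\tau$ gives $\osc\Lambda(\tau)\le Ce^{-cs}$. By \eqref{convex}, $\|\Lambda_e-\Gh_F\|\le Ce^{-cs}$.

\subsection{Lower bound}
By Lemma \ref{pos}(2), there is $R$ such that $\|\Lambda_e-\Gh_F\|\ge1$ whenever $\mu(\tau)\le-R$. It now suffices to show that every sequence of points $\tau$ with $\mu(\tau)\ge-R$ has a subsequence along which the bound holds with some constant.

Pass to a subsequence on which the numbering in Lemma \ref{scales} is fixed and, for some $0\le m<k$, the ratio $s_j/s$ tends to infinity for $j\le m$ and is bounded for $j>m$. Put $Y:=G/P_m$. For a function $z$ on $W^P$, let $\osc_0z$ be its largest oscillation on a fibre of $W/W_P\to W/W_{P_m}$. For $m=0$, we read $\xi_0=0$, and $\osc_0=0$. Fix $\theta:=\min(1/8,\omega_0/4)$.

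\smallskip\noindent\emph{An invariant cone.}
For a constant $N$ to be chosen, consider the path
\[
\tau(t):=\tau+\log(t/s)\,c_1(Y)+N(t-s)\xi_m,\qquad e^{-R}\le t\le s .
\]
Its last term tends to zero uniformly along the sequence. Without that term, the point has scales $s_j$ for $j\le m$, and $s_jt/s\asymp t$ for $j>m$. The velocity is $c_1(Y)/t+N\xi_m$.

Apply Proposition \ref{PF} to \eqref{Leq} along this path, far enough along the sequence. The arrows of level greater than $m$ have rates bounded independently of $N$. The other arrows stay in the fibres. On each fibre, their rates are $N$ times rates satisfying the hypotheses of Lemma \ref{markov}.

Let $U$ be the propagator over an interval of length $\delta$, and let $U_0$ be the propagator that uses only the arrows in the fibres. In the maximum norm,
\[
|Uz-U_0z|\le C\delta\osc z,\qquad|U_0z-z|\le\osc_0z,\qquad\osc_0(U_0z)\le Ce^{-cN\delta}\osc_0z .
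\]
The first inequality follows from variation of constants. Choose $\delta$ small and then $N$ large. Then
\begin{equation}\label{cone}
\osc_0z\le\theta\osc z\quad\Longrightarrow\quad\osc(Uz)\ge\tfrac12\osc z\ \text{ and }\ \osc_0(Uz)\le\theta\osc(Uz).
\end{equation}

\smallskip\noindent\emph{The initial point.}
Choose $t_0\in[e^{-R},e^{-R}+\delta)$ with $s-t_0\in\delta\Z_{\ge0}$. We claim that, along a subsequence, the vectors $\Lambda_w(\tau(t_0))$ for $w\in W^{P_m}$ have linearly independent limits, and that $\osc_0\Lambda(\tau(t_0))\to0$. For $m=0$ this is clear, since $\tau(t_0)$ is bounded and $L_F$ is invertible.

For $m>0$, decompose $\tau(t_0)$ in $H^2(F_m;\R)\oplus H^2(Y;\R)$. The first component is $\sum_{j<m}b_jc^{(j)}+(\log s_m)c^{(m)}+o(1)$. On it, the function $\mu$ of $F_m$ tends to infinity. The second component is bounded, and we may assume that it converges to some $\eta$. By \eqref{Lsum} for $F\to Y$, the vector $\Lambda_w(\tau(t_0))$ tends to a positive multiple of $\Gh_{F/Y}\pi_m^*L_Y(\eta)\sigma_w$. These limits are independent.

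For the other assertion, apply Lemma \ref{markov} in each fibre along the segment from $\tau(t_0)-s_m\xi_m$ to $\tau(t_0)$. There $\Lambda$ is bounded, and the arrows leaving a fibre have rates $O(1/s_m)$. So $\osc_0\Lambda(\tau(t_0))=O(1/s_m)$, which proves the claim.

\smallskip\noindent\emph{Conclusion.}
Let $\gamma_0$ be the functional that takes the $H^0$-component, so that $\gamma_0(\Lambda_v)=1$. Choose a space $\mathcal V\ni\gamma_0$ of real functionals that is mapped isomorphically onto $\R^{W^{P_m}}$ by evaluation on the limits above. For $\gamma\in\mathcal V$, put $z^\gamma_v(t):=\gamma(\Lambda_v(\tau(t)))$, and let $\|\gamma\|_0$ be the norm of $\gamma$ modulo $\gamma_0$.

Far along the sequence, the claim gives $\osc z^\gamma(t_0)\ge c\|\gamma\|_0$ and $\osc_0z^\gamma(t_0)\le\theta\osc z^\gamma(t_0)$ for all $\gamma\in\mathcal V$. Iterating \eqref{cone},
\[
\osc z^\gamma(s)\ge c\,2^{-s/\delta}\|\gamma\|_0,\qquad\osc_0z^\gamma(s)\le\theta\osc z^\gamma(s).
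\]
If $z^\gamma(s)$ vanishes on $W^{P_m}$, the second inequality forces $z^\gamma(s)=0$, and so $\gamma=0$. Hence there is $\gamma\in\mathcal V$ such that $z^\gamma(s)$ equals $1$ at $e$ and $0$ at the other elements of $W^{P_m}$. There is at least one such element, because $m<k$.

For this $\gamma$, we have $\osc z^\gamma(s)\le1+2\theta\osc z^\gamma(s)$. So $\osc z^\gamma(s)\le2$, every value of $z^\gamma(s)$ is at most $1+2\theta$, and $\|\gamma\|_0\le C2^{s/\delta}$. By \eqref{convex},
\[
\gamma\big(\Lambda_e(\tau)-\Gh_F\big)=\sum_v\omega_v\big(1-z_v^\gamma(s)\big)\ge\omega_0-2\theta\ge\omega_0/2 .
\]
As $\gamma_0(\Lambda_e-\Gh_F)=0$, we conclude that $\|\Lambda_e(\tau)-\Gh_F\|\ge c\,2^{-s/\delta}$. \qed

\appendix
\section{Results on differential equations}\label{app}
Both lemmas are classical in nature. We prove them because we need the uniformity of the constants. The first is Doeblin's contraction argument.

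\begin{lemma}\label{markov}
Consider $z_v'=\sum_w\rho_{vw}(t)(z_w-z_v)$ on a finite set, with continuous rates $\rho_{vw}\ge0$. Its forward propagators are stochastic matrices. Suppose that all rates are at most $C_0$, and that they are at least $1/C_0$ on the edges of a fixed strongly connected graph. Then the propagator $U$ over an interval of length $t>0$ satisfies
\[
U_{vw}\ge c(t)>0,\qquad\osc(Uz)\le Ce^{-ct}\osc z ,
\]
with $c(t)$ continuous in $t$. The constants depend only on $C_0$ and the graph.
\end{lemma}
\begin{proof}
Constant functions are solutions. Adding a multiple of the identity makes the coefficient matrix non-negative, so all terms of its Dyson series are non-negative. A path from $v$ to $w$ in the graph contributes a term that gives the lower bound. A stochastic matrix with entries at least $c(1)$ multiplies diameters by at most $1-c(1)$. Iterating proves the last bound.
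\end{proof}

\begin{lemma}\label{dominant}
Let $M=(\lambda)\oplus M'$, where the Hermitian part of $M'$ is at most $\real\lambda-2c$, and let $\|D\|\le C$. Write a row solution of $y'=y(e^tM-D)$ as $y=\exp(\lambda e^t-D_{11}t)\,(p,q)$. Then $q\to0$, the limit $p(\infty)$ exists, and
\[
|p(\infty)-p(t)|\le C'e^{-t}\big(|p(t)|+|q(t)|\big)\qquad(t\ge t_0),
\]
where $C'$ and $t_0$ depend only on $c$ and $C$. Some solution has $p(\infty)\ne0$. If $p(\infty)=0$, then $(p,q)=O(\exp(-ce^t))$.
\end{lemma}
\begin{proof}
For large $t$, we have
\[
|p'|\le C|q|,\qquad|q|'\le-\tfrac32ce^t|q|+C|p| .
\]
The second inequality gives $(e^{-t}|q|)'\le-\frac32c|q|+Ce^{-t}|p|$. Hence
\[
\int_t^{t'}|q|\le C''e^{-t}\Big(|q(t)|+\sup_{[t,t']}|p|\Big).
\]
For $t\ge t_0$, the first inequality then gives $\sup_{[t,\infty)}|p|\le2(|p(t)|+|q(t)|)$, and the estimate for $p(\infty)$ follows. As $p$ is bounded, $q\to0$. A solution with $(p,q)=(1,0)$ at a large time has $p(\infty)\ne0$. If $p(\infty)=0$, the estimate gives $|p|\le|q|$ for large $t$, and so $|q|'\le-ce^t|q|$.
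\end{proof}

\end{document}
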